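\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ol{\overline}
\def\db{\bar\partial}

\begin{document}

\title{Cyclic vectors for hyponormal operators with finite rank self-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Berger and Shaw, a hyponormal operator with finitely many generators has a trace class self-commutator. We prove a converse: a pure hyponormal operator whose self-commutator has finite rank $r$ admits $r+1$ generators. The bound is attained for every $r$, even if rational functions of the operator are allowed. In rank one the multiplicity is therefore one or two, and the two cases are separated by a threshold at the value $1/2$ of the principal function $g$. The operator is cyclic if $\|g\|_\infty<1/2$. It is not even rationally cyclic if $g\geq 1/2$ on a disk where $g$ is not identically one. An example shows that the converse fails for trace class self-commutators, even when the principal function is that of the unilateral shift.
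\end{abstract}

\noindent {\it Keywords: Hyponormal operator, cyclic vector, spectral multiplicity, Berger--Shaw theorem, principal function, exponential transform}

\noindent {\it MSC Classification: 47B20, 47A16, 47A11, 46E35}

\section{Introduction}

For a normal operator, the least number of vectors needed to generate the space is read from the spectral theorem. No comparable rule is available for hyponormal operators. The main general facts go in one direction only, from the generators to the self-commutator. If $T$ is hyponormal and has $n$ rational generators, then
$$
\pi\tr[T^\ast,T]\leq n\,{\rm Area}\,\sigma(T)
$$
by the theorem of Berger and Shaw \cite{BS}, and the principal function of $T$ is at most $n$ by a theorem of Berger \cite{Be}.

The reverse question is whether a small self-commutator forces finite multiplicity. Normal summands must of course be excluded. Positive answers are known when the operator acts on a space of analytic functions. For subnormal operators with finite rank self-commutator they follow from the models of Xia and Yakubovich \cite{X,Y}. If $[T^\ast,T]=\xi\otimes\xi$ and the principal function is the characteristic function of the spectrum, then $\xi$ is rationally cyclic, as one sees by applying the inequality above to the subspace it generates. A general principal function, however, is an arbitrary measurable function with values in $[0,1]$, and $T^\ast$ need not have a single eigenvalue. To our knowledge it has remained undecided, even in rank one, whether a pure hyponormal operator with finite rank self-commutator must have finite multiplicity.

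This article settles the question, with the best constant. The range of the self-commutator and one further, generic vector always generate the space. Thus rank $r$ implies multiplicity at most $r+1$. The additional vector cannot be dispensed with for any $r$. In particular there are irreducible hyponormal operators with rank-one self-commutator and no rationally cyclic vector.

In rank one it is then natural to ask which of the values one and two is taken. Berger's bound $g\leq1$ gives no information here, and the relevant level turns out to be $1/2$. For instance, the operator whose principal function equals a constant $t$ on the unit disk and vanishes outside it is cyclic precisely when $t<1/2$ or $t=1$. An operator with continuous principal function has multiplicity one if $\max g<1/2$ and two if $\max g>1/2$. The reason is that the vectors of the Hilbert space behave like functions with $g$ derivatives in $L^2$. Below half a derivative such functions can be cut along lines. From half a derivative on, the analyticity of the quotient of two of them survives passage to the limit.

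Finite rank cannot be relaxed to trace class, as one of the examples shows. The last section records what is left open.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and inner products are linear in the first variable. A bounded operator $T$ on $H$ is {\it hyponormal} if $[T^\ast,T]=T^\ast T-TT^\ast\geq0$. It is {\it pure} if it has no non-zero normal direct summand. The {\it multiplicity} $m(T)$ is the least number of vectors $x_1,\ldots,x_n$ for which the sums $\sum p_i(T)x_i$, with polynomials $p_i$, are dense in $H$. Allowing rational functions with poles off $\sigma(T)$ defines the {\it rational multiplicity} $m_R(T)\leq m(T)$.

Cyclic vectors will be produced by a standard category argument.

\begin{lemma}\label{baire}
Let $C$ be a bounded operator on $H$. If the pairs $(x,p(C)x)$, with $x\in H$ and $p$ a polynomial, are dense in $H\times H$, then the cyclic vectors of $C$ form a dense $G_\delta$ set.
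\end{lemma}

Indeed, for every non-empty open set $U$ the union of the sets $p(C)^{-1}(U)$ is open and dense, and one lets $U$ run through a countable base.

We next recall the theory in rank one, for which \cite{MP,GP} are general references. Write $dA$ for area measure. Given a measurable function $g:\C\to[0,1]$ of compact support, put, for $z\neq w$,
$$
L_g(z,w)=\frac1\pi\int_\C\frac{g(\zeta)\,dA(\zeta)}{(\zeta-z)(\ol\zeta-\ol w)},\qquad E_g(z,w)=e^{-L_g(z,w)}.
$$
The function $E_g$ is the {\it exponential transform} of $g$. Its germ at infinity determines the moments of $g$, hence $g$. For the unit disk,
\begin{equation}\label{disk}
L_{\chi_\D}(z,w)=\log(1-z\ol w)-\log|z-w|^2,\qquad z,w\in\D.
\end{equation}

Let $T$ be pure and $[T^\ast,T]=\xi\otimes\xi=\langle\cdot,\xi\rangle\xi$. For each $z\in\C$ the equation $(T^\ast-\ol z)u=\xi$ has a solution. The solution $u(z)$ of least norm is a measurable function of $z$, with $\|u(z)\|\leq1$. There is a unique $g$ as above, the {\it principal function} of $T$, such that
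\begin{equation}\label{clancey}
1-\langle u(w),u(z)\rangle=E_g(z,w),\qquad z\neq w.
\end{equation}
Its essential support is $\sigma(T)$. Every non-zero $g$ occurs, and it determines $T$ up to unitary equivalence. These results are due to Pincus and Carey \cite{Pi,CP}. The validity of (\ref{clancey}) on the spectrum is due to Clancey \cite{C}; see also \cite{C2}.

Finally, $W^s$ denotes the Sobolev space of order $s$ based on $L^2(\C)$. For $0<s<1$ we use the following standard facts.

\begin{itemize}
\item[(S1)] For $h\in L^2$ of compact support,
$$
I_s(h):=\iint\frac{h(w)\ol{h(z)}}{|z-w|^{2-2s}}\,dA(z)dA(w)=c_s\int|\widehat h(\eta)|^2|\eta|^{-2s}dA(\eta),\qquad c_s>0.
$$
If the support lies in a fixed compact set, then $I_s(h)\leq c\|h\|^2_{W^{-s}}$.
\item[(S2)] Multiplication by a function $\varphi$ has norm at most $c\|\varphi\|_{C^1}$ on $W^{\pm s}$. If $a$ is Lipschitz and $a(0)=0$, then $\|a\circ F\|_{W^s}\leq c\|F\|_{W^s}$, also for vector valued $F$.
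\item[(S3)] If $s<1/2$, the characteristic functions of dyadic squares belong to $W^s$ and span a dense subspace. (In this range the Haar system is a basis \cite{T}.)
\end{itemize}

\section{Finite multiplicity}\label{sec:finite}

Our first result needs no assumption on the size of the self-commutator.

\begin{theorem}\label{main}
Let $T$ be a pure hyponormal operator on $H$. For all $y$ in a dense $G_\delta$ subset of $H$, the smallest closed invariant subspace containing $y$ and $\ran[T^\ast,T]$ is $H$. In particular,
$$
m_R(T)\leq m(T)\leq\rank[T^\ast,T]+1.
$$
\end{theorem}

The proof rests on the observation that hyponormality changes sign when one divides out the Krylov space of the self-commutator. Set
$$
H_0=\bigvee_{k\geq0}T^k\ran[T^\ast,T],\qquad N=H\ominus H_0,
$$
and let $P$ be the orthogonal projection onto $N$. The space $N$ is invariant under $T^\ast$.

\begin{lemma}\label{flip}
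The operator $S=T^\ast|_N$ is pure and hyponormal.
\end{lemma}

\begin{proof}
If $v\in N$, then $[T^\ast,T]v=0$, so that $\|Tv\|=\|T^\ast v\|$. Since $S^\ast=PT|_N$,
$$
\|S^\ast v\|=\|PTv\|\leq\|Tv\|=\|Sv\|.
$$
Suppose that $N_0\subset N$ reduces $S$ to a normal operator. Then equality holds above for $v\in N_0$, whence $Tv=S^\ast v\in N_0$. Thus $N_0$ reduces $T$ to a normal operator, and $N_0=0$.
\end{proof}

It remains to find a cyclic vector for $C=S^\ast$. Cyclic vectors for adjoints were constructed by Wogen \cite{W} for analytic Toeplitz operators, by Clancey and Rogers \cite{CR} for pure hyponormal operators with approximate point spectrum of area zero, and by Feldman \cite{F} for pure subnormal operators. None of these hypotheses is available for $S$, so we give a direct argument.

Put
$$
Q=[S^\ast,S]=CC^\ast-C^\ast C\geq0.
$$
Let $G$ be the linear space of those $v\in N$ for which
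\begin{equation}\label{local}
(C-\lambda)w(\lambda)=v,\qquad\lambda\in\C,
\end{equation}
has a bounded solution $w:\C\to N$. Such local resolvents go back to Putnam and Radjabalipour \cite{Pu,R}. We always take the solution of least norm. It is measurable, being the pointwise limit of
$$
(C-\lambda)^\ast\big((C-\lambda)(C-\lambda)^\ast+\delta\big)^{-1}v,\qquad\delta\downarrow0.
$$

The commutation relation carries membership in $G$ from the range of $Q$ to a dense set. The same kind of induction appears in the proof of Theorem 3.1 in \cite{GP2}.

\begin{lemma}\label{dense}
The space $G$ is dense in $N$.
\end{lemma}

\begin{proof}
We have $(C-\lambda)(C-\lambda)^\ast\geq Q$ for all $\lambda$. By Douglas' lemma \cite{D}, the equation $(C-\lambda)w=Q^{1/2}d$ has a solution with $\|w\|\leq\|d\|$. Hence $\ran Q^{1/2}\subset G$.

Clearly $CG\subset G$. If $v$ and $w$ are as in (\ref{local}), then
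$$
(C-\lambda)C^\ast w(\lambda)=C^\ast v+Qw(\lambda).
$$
Moreover $Qw(\lambda)=(C-\lambda)w_1(\lambda)$ with $\|w_1(\lambda)\|\leq\|Q^{1/2}w(\lambda)\|$. Therefore $C^\ast v\in G$. The orthogonal complement of $G$ thus reduces $S$, and $Q$ vanishes on it. By purity it is zero.
\end{proof}

We now cut the vectors of $G$ into small pieces, in the manner of Vitushkin's localization scheme. Identify $\Z^2$ with the Gaussian integers. Fix a smooth function $\varphi$, supported in the square $(-1,1)^2$, with $\sum_{j\in\Z^2}\varphi(z-j)=1$. For $0<\epsilon<1$ put $\varphi_j(z)=\varphi(z/\epsilon-j)$, and let $\Sigma_j$ be the closed square with center $\epsilon j$ and side $2\epsilon$. Let $J$ be the finite set of indices with $|\epsilon j|\leq\|C\|+3$. For $v$ and $w$ as in (\ref{local}) define
$$
v_j=\frac1\pi\int\db\varphi_j(\lambda)\,w(\lambda)\,dA(\lambda),\qquad j\in J.
$$

\begin{lemma}\label{pieces}
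The vectors $v_j$ have the following properties:
\begin{itemize}
\item[\rm(a)] $\sum_{j\in J}v_j=v$;
\item[\rm(b)] $\|p(C)v_j\|\leq c\max_{\Sigma_j}|p|$ for all polynomials $p$, with $c$ independent of $p$;
\item[\rm(c)] $\sum_{j\in J}\|v_j\|^2\to0$ as $\epsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi=\sum_{j\in J}\varphi_j$ equals one near the disk $|\lambda|\leq\|C\|$. Outside this disk $w(\lambda)=-\sum_{k\geq0}\lambda^{-k-1}C^kv$. Since
$$
\frac1\pi\int\db\psi(\lambda)\,\lambda^{-k-1}dA(\lambda)=-\delta_{k0},
$$
we obtain (a).

Next, $Cw(\lambda)=\lambda w(\lambda)+v$, while $\int q\,\db\varphi_j\,dA=0$ for every analytic polynomial $q$. Induction on the degree gives
$$
p(C)v_j=\frac1\pi\int p\,\db\varphi_j\,w\,dA,
$$
which implies (b).

For (c), let $m_j$ be the mean value of $w$ on $\Sigma_j$. We may replace $w$ by $w-m_j$ in the definition of $v_j$. The $L^2$ norm of $\db\varphi_j$ does not depend on $\epsilon$, so
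$$
\sum_{j\in J}\|v_j\|^2\leq c\sum_{j\in J}\int_{\Sigma_j}\|w-m_j\|^2dA.
$$
The squares have bounded overlap and lie in a fixed disk $\Delta$. As a quadratic form in $w\in L^2(\Delta;N)$, the right member is therefore bounded uniformly in $\epsilon$. It tends to zero when $w$ is uniformly continuous, hence for every $w\in L^2(\Delta;N)$.
\end{proof}

Property (c) allows us to discard most of the pieces at random and to enlarge the remaining ones. This is a second moment selection, of the type known as Maurey's empirical method.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $N\neq0$. Let $v,v'\in G$, with pieces $v_j,v_j'$ at the same scale $\epsilon$.

Attach to the points $j\in\Z^2$ independent labels, uniformly distributed in $\{0,1,2\}$. For $k=1,2$, let $J_k$ consist of the $j\in J$ which carry the label $k$ and whose $24$ neighbors $i$, $0<|i-j|_\infty\leq2$, all carry the label $0$. Each $j\in J$ belongs to $J_k$ with probability $\theta=3^{-25}$. Distinct elements of $J_1\cup J_2$ are at distance at least $3$. The corresponding closed squares are therefore pairwise disjoint. Put
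$$
\tilde v=\frac1\theta\sum_{j\in J_1}v_j,\qquad\tilde v'=\frac1\theta\sum_{j\in J_2}v'_j.
$$
By Lemma \ref{pieces}(a) their expectations are $v$ and $v'$. The events $i\in J_k$ and $j\in J_k$ are independent when $|i-j|_\infty\geq5$, and their covariance is always at most $\theta$ in absolute value. Hence
$$
{\mathbb E}\big(\|\tilde v-v\|^2+\|\tilde v'-v'\|^2\big)\leq\frac{81}{\theta}\sum_{j\in J}\big(\|v_j\|^2+\|v'_j\|^2\big).
$$
By Lemma \ref{pieces}(c) we can fix $\epsilon$ and the labels so that $(\tilde v,\tilde v')$ is as close to $(v,v')$ as we wish.

A finite union of disjoint closed squares has connected complement. Runge's theorem provides polynomials $p_n$ which tend uniformly to $0$ on the squares indexed by $J_1$ and to $1$ on those indexed by $J_2$. By Lemma \ref{pieces}(b), for every $\delta>0$,
$$
\delta^{-1}p_n(C)(\tilde v+\delta\tilde v')\longrightarrow\tilde v'.
$$
Thus $(\tilde v,\tilde v')$ lies in the closure of the set of pairs $(x,p(C)x)$. By Lemma \ref{dense} this closure is $N\times N$. By Lemma \ref{baire} the cyclic vectors of $C$ form a dense $G_\delta$ subset of $N$.

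The vectors $y\in H$ with $Py$ cyclic for $C$ then form a dense $G_\delta$ subset of $H$. Since $H_0$ is invariant, $PT^ky=C^kPy$. Consequently $H_0$ and the vectors $T^ky$ span $H$.
\end{proof}

\section{Divided differences and cyclic vectors}\label{sec:cyclic}

From now on the self-commutator has rank one, so that the multiplicity is one or two. In this section we assume
$$
0\leq g\leq t<1,
$$
with $g$ non-zero, and realize the corresponding operator as multiplication by $z$. After a dilation we may suppose that the support of $g$ is a compact subset of $\D$.

The kernel $1/E_g$ is the basis of the analytic model of Pincus, Xia and Xia \cite{PXX}. Expanding the exponential turns it into a sum of squares which makes sense for non-analytic functions as well. Put $d\nu=\pi^{-1}g\,dA$, and let $\mathcal A$ be the space of continuous functions $F$ on $\C$ with $\db F\in L^\infty_{\rm loc}$. For distinct points let
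$$
F[z_1,\ldots,z_n]=\sum_{j=1}^n\frac{F(z_j)}{\prod_{i\neq j}(z_j-z_i)}
$$
be the divided difference, and define
\begin{equation}\label{norm}
\|F\|_g^2=\sum_{n=1}^\infty\frac1{n!}\int|F[z_1,\ldots,z_n]|^2\,d\nu(z_1)\cdots d\nu(z_n).
\end{equation}
This quantity increases with $g$, and it depends only on the values of $F$ on the support of $g$.

To see that it is finite we may multiply $F$ by a fixed cutoff function, and so assume that $F$ has compact support in $\D$. With $f=\db F$, the Cauchy--Pompeiu formula gives
$$
F[z_1,\ldots,z_n]=\frac{(-1)^{n-1}}\pi\int\frac{f(\lambda)\,dA(\lambda)}{\prod_i(z_i-\lambda)}.
$$
For $\lambda,\mu\in\D$ we have the elementary bound
\begin{equation}\label{log}
\int\frac{d\nu(z)}{|z-\lambda||z-\mu|}\leq2t\log\frac1{|\lambda-\mu|}+c.
\end{equation}
As $|\lambda-\mu|^{-2t}$ is integrable, we can interchange sums and integrals in (\ref{norm}). Taking into account that $\int f\,dA=0$, we find
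$$
\|F\|_g^2=\frac1{\pi^2}\iint f(\lambda)\ol{f(\mu)}\,e^{L_g(\lambda,\mu)}\,dA(\lambda)dA(\mu).
$$
The same computation applies to the larger function $t\chi_\D$. By (\ref{disk}) the kernel then becomes $(1-\lambda\ol\mu)^t|\lambda-\mu|^{-2t}$. All Taylor coefficients of $(1-x)^t$ after the first are negative. So (S1) yields $\|F\|^2_g\leq\pi^{-2}I_{1-t}(\db F)$. Removing the cutoff by means of (S2), we arrive at
\begin{equation}\label{sobolev}
\|F\|_g\leq c\|F\|_{W^t}
\end{equation}
for all $F\in\mathcal A$ of compact support.

Let $H_g$ be the Hilbert space obtained from $\mathcal A$ by dividing out the null vectors and completing. Compactly supported elements of $\mathcal A$ belong to $W^1$, so $C_c^\infty(\C)$ is dense in $H_g$ by (\ref{sobolev}). The rule
$$
(zF)[z_1,\ldots,z_n]=z_1F[z_1,\ldots,z_n]+F[z_2,\ldots,z_n],\qquad n\geq2,
$$
shows that multiplication by $z$ defines a bounded operator $M$ on $H_g$.

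\begin{proposition}\label{model}
For $G\in\mathcal A$,
\begin{equation}\label{adjoint}
M^\ast G=\ol zG-KG,\qquad KG(z)=\int\frac{G(\zeta)\,d\nu(\zeta)}{z-\zeta}.
\end{equation}
One has $[M^\ast,M]=1\otimes1$, and the pure part of $M$ has principal function $g$.
\end{proposition}

\begin{proof}
Both $\ol zG$ and $KG$ belong to $\mathcal A$. Let $F\in\mathcal A$, and write the divided differences of $F$ and $G$ at $z_1,\ldots,z_n$ as $\sum a_j$ and $\sum b_j$, following their definition. The $n$-th integrand in $\langle zF,G\rangle-\langle F,\ol zG\rangle$ vanishes for $n=1$. For $n\geq2$ it equals
$$
\sum_{j,k}a_j(z_j-z_k)\ol{b_k}=\sum_kF[z_1,\ldots,z_{k-1},z_{k+1},\ldots,z_n]\,\ol{b_k}.
$$
Each of the $n$ terms on the right is integrable. Indeed, (\ref{log}) shows that $\int|b_1|\,d\nu(z_1)$ is square integrable in $z_2,\ldots,z_n$. The $n$ terms have equal integrals by symmetry, and
$$
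\int b_1\,d\nu(z_1)=-(KG)[z_2,\ldots,z_n].
$$
Summing over $n$ with the weights $1/n!$ we get
$$
\langle zF,G\rangle-\langle F,\ol zG\rangle=-\langle F,KG\rangle,
$$
which is (\ref{adjoint}). It follows that
$$
[M^\ast,M]G=zKG-K(zG)=\int G\,d\nu=\langle G,1\rangle1.
$$

The pure part of $M$ acts on the reducing subspace generated by the function $1$. For large $z,w$ put
$$
A=(M^\ast-\ol w)(M-z),\qquad B=(M-z)(M^\ast-\ol w).
$$
Then $A-B=1\otimes1$, so the resolvent identity gives
$$
(1-\langle A^{-1}1,1\rangle)(1+\langle B^{-1}1,1\rangle)=1.
$$
The first factor is the left member of (\ref{clancey}). The vector $(M-z)^{-1}1$ is represented on the support of $g$ by $\zeta\mapsto(\zeta-z)^{-1}$, whose divided differences are $(-1)^{n-1}\prod_i(z_i-z)^{-1}$. By (\ref{norm}) the second factor is therefore $e^{L_g(z,w)}$. Hence the first factor is $E_g(z,w)$.
\end{proof}

\begin{theorem}\label{cyclic}
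Let $T$ be a pure hyponormal operator with rank-one self-commutator and principal function $g$. If $\|g\|_\infty<1/2$, then $T$ has a cyclic vector.
\end{theorem}

\begin{proof}
Take $t=\|g\|_\infty$ above. By Proposition \ref{model}, $T$ is unitarily equivalent to a direct summand of $M$. So it suffices to prove that $M$ is cyclic.

Let $F,G\in C_c^\infty(\C)$. By (S3) they can be approximated in $W^t$ by sums $\sum\alpha_k\chi_{\Sigma_k}$ and $\sum\beta_k\chi_{\Sigma_k}$ over one finite family of dyadic squares of equal size. A small change makes all $\alpha_k$ non-zero. By shrinking and mollifying, we approximate $\chi_{\Sigma_k}$ in $W^t$ by a smooth function $\psi_k$ with compact support in the interior of $\Sigma_k$.

By Runge's theorem there are polynomials $p_n$ converging to $\beta_k/\alpha_k$ uniformly near the support of each $\psi_k$. Then
$$
p_n\sum_k\alpha_k\psi_k\longrightarrow\sum_k\beta_k\psi_k\quad\text{in }W^1.
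$$
In view of (\ref{sobolev}), the pairs $(x,p(M)x)$ are dense in $H_g\times H_g$, and Lemma \ref{baire} applies.
\end{proof}

\section{An obstruction at half a derivative}\label{sec:obstruction}

An upper bound for $g$ has put a Sobolev space inside the Hilbert space. A lower bound works in the opposite direction. Let $T$ be pure, with $[T^\ast,T]=\xi\otimes\xi$ and an arbitrary principal function $g$. As in the distribution model of \cite{C,MP}, we associate with $x\in H$ the distribution
$$
\Phi_x=-\db_z\langle x,u(z)\rangle.
$$
Since $\langle Tx,u(z)\rangle=z\langle x,u(z)\rangle+\langle x,\xi\rangle$, we have $\Phi_{Tx}=z\Phi_x$.

Off the diagonal, $L_g$ is in each variable the Cauchy transform of a locally bounded function, or the conjugate of one. It is thus continuous, with locally square integrable first derivatives, and the chain rule gives
\begin{equation}\label{dE}
\db_zE_g=\frac{g(z)E_g}{\ol z-\ol w},\qquad\partial_wE_g=\frac{g(w)E_g}{w-z},\qquad z\neq w.
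\end{equation}
From (\ref{clancey}), and from $-\ol w\,u(w)\to\xi$ as $w\to\infty$, we deduce
\begin{equation}\label{two}
\Phi_\xi=g,\qquad\Phi_{u(w)}(z)=g(z)\frac{E_g(z,w)}{\ol z-\ol w},\qquad w\notin\sigma(T).
\end{equation}

\begin{proposition}\label{embed}
Let $0<s<1$, and suppose that $g\geq s$ almost everywhere on an open disk $\Delta$. Then $\Phi_x=gF_x$ on $\Delta$, where $F_x\in L^2_{\rm loc}(\Delta)$ and
$$
\|\chi F_x\|_{W^s}\leq c_\chi\|x\|,\qquad x\in H,\ \chi\in C_c^\infty(\Delta).
$$
Moreover $F_{q(T)x}=qF_x$ for every rational function $q$ with poles off $\sigma(T)$.
\end{proposition}

\begin{proof}
An affine change of variable makes $\Delta=\D$. The function $g_1=g-s\chi_\D$ takes values in $[0,1]$. Let $u_1$ be its local resolvent as in (\ref{clancey}), with $u_1=0$ if $g_1=0$. By (\ref{disk}),
\begin{equation}\label{factor}
\frac{E_g(z,w)}{|z-w|^2}=k(z,w)\big(1-\langle u_1(w),u_1(z)\rangle\big),\qquad k(z,w)=\frac{|z-w|^{2s-2}}{(1-z\ol w)^s},
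\end{equation}
for $z,w\in\D$. The left member is the interior exponential transform of \cite{GP}. In particular $E_g=O(|z-w|^{2s})$ on compact subsets of $\D\times\D$.

For $\psi\in C_c^\infty(\D)$ put $V\psi=\int\partial\psi(z)\,u(z)\,dA(z)$, so that $\Phi_x(\ol\psi)=\langle x,V\psi\rangle$. By (\ref{clancey}) and two integrations by parts based on (\ref{dE}),
\begin{align*}
\|V\psi\|^2&=-\iint\partial\psi(w)\,\ol{\partial\psi(z)}\,E_g(z,w)\,dA(z)dA(w)\\
&=\iint(g\psi)(w)\,\ol{(g\psi)(z)}\,\frac{E_g(z,w)}{|z-w|^2}\,dA(z)dA(w).
\end{align*}
No point masses arise on the diagonal. The two functions being differentiated, $E_g$ and $E_g/(\ol z-\ol w)$, are $o(|z-w|^{-1})$, and their derivatives given by (\ref{dE}) are locally integrable.

Write $(1-x)^{-s}=\sum c_nx^n$, where $0<c_n\leq1$. For $h\in L^2$ with compact support in $\D$,
$$
\iint k(z,w)h(w)\ol{h(z)}\,dA(z)dA(w)=\sum_{n\geq0}c_nI_s(\ol z^nh)\geq0.
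$$
Expanding $u_1$ in an orthonormal basis, we see that the term subtracted in (\ref{factor}) is a non-negative kernel too. Let $\psi$ be supported in $|z|\leq\rho<1$. On functions with such support, multiplication by $\ol z^n$ has exponentially small norm in $W^{-s}$, by (S2). Together with (S1) this gives
$$
\|V\psi\|^2\leq\sum_{n\geq0}c_nI_s(\ol z^ng\psi)\leq c_\rho^2\|g\psi\|_{W^{-s}}^2,
$$
and consequently
\begin{equation}\label{dual}
|\Phi_x(\ol\psi)|\leq c_\rho\|x\|\,\|g\psi\|_{W^{-s}}.
\end{equation}
The right member is dominated by the $L^2$ norm of $\psi$. Hence $\Phi_x\in L^2_{\rm loc}(\D)$, and (\ref{dual}) extends to all $\psi\in L^2$ with compact support in $|z|<\rho$. Put $F_x=\Phi_x/g$ and take $\psi=\ol\chi h/g$, with $h$ a test function. We obtain
$$
\Big|\int\chi F_x\ol h\,dA\Big|\leq c_\chi\|x\|\,\|h\|_{W^{-s}},
$$
which is the required bound. The last assertion follows from $\Phi_{Tx}=z\Phi_x$ and $\Delta\subset\sigma(T)$.
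\end{proof}

If $x$ is a cyclic vector, any two functions $F_y$, $F_{y'}$ are limits of functions $pF_x$, $qF_x$ whose quotient is meromorphic. For $s=1/2$ the Cauchy--Riemann equation for the quotient passes to the limit, because $\db$ maps $W^{1/2}$ into its dual. The same duality underlies the definition, due to Boutet de Monvel and Gabber, of the degree of a circle map with half a derivative; see \cite{BN}. We carry out the argument for several copies of $T$ at once.

\begin{theorem}\label{noncyclic}
Let $T$ be a pure hyponormal operator with rank-one self-commutator and principal function $g$. Suppose that $g\geq1/2$ almost everywhere on an open disk $\Delta$, and that $g<1$ on a subset of $\Delta$ of positive area. Then the direct sum $T^{(r)}$ of $r$ copies of $T$ satisfies
$$
m_R(T^{(r)})=m(T^{(r)})=r+1,\qquad r\geq1.
$$
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{main}. Assume that $x_1,\ldots,x_r\in H^r$ are rational generators. We use Proposition \ref{embed} with $s=1/2$ in each coordinate, so that $F_y$ is a column of $r$ functions for $y\in H^r$. Choose a disk $\Delta'$, relatively compact in $\Delta$, on which $g$ is not almost everywhere one. Fix $\chi\in C_c^\infty(\Delta)$ equal to one on $\Delta'$, and a test function $\psi\in C^\infty_c(\Delta')$.

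Write matrices of size $r\times(r+1)$ as $Y=(Y',Y'')$, with $Y''$ the last column, and denote their entries by $Y_\alpha$. On the open set $U$ where $Y'$ is invertible consider the holomorphic map
$$
R(Y)=(Y')^{-1}Y''\in\C^r.
$$
Given $\omega\in C_c^\infty(U)$, the functions $a_\alpha=\omega\,\partial R/\partial Y_\alpha$ extend by zero to Lipschitz functions which vanish at the origin. For a matrix function $Y$ with entries in $W^{1/2}$ define
$$
\Lambda(Y)=\sum_\alpha\big(\db Y_\alpha,\ \psi\,a_\alpha(Y)\big)\in\C^r,
$$
where the brackets denote the bilinear pairing of $W^{-1/2}$ and $W^{1/2}$. If $Y$ is continuous and has entries in $W^1$, then
\begin{equation}\label{Lambda}
\Lambda(Y)=\int_{\{Y\in U\}}\psi\,\omega(Y)\,\db\big(R(Y)\big)\,dA.
\end{equation}

The map $\Lambda$ is continuous. Indeed, let $Y_n\to Y$ in $W^{1/2}$. Then $\db Y_n\to\db Y$ in the norm of $W^{-1/2}$. The functions $\psi a_\alpha(Y_n)$ are bounded in $W^{1/2}$ by (S2) and converge to $\psi a_\alpha(Y)$ in $L^2$, hence weakly in $W^{1/2}$.

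Suppose now that $Y=XP$, where $X$ is a smooth $r\times r$ matrix function with compact support in $\Delta$, and $P$ is an $r\times(r+1)$ matrix function holomorphic in $\Delta$. At the points where $Y\in U$, both $X$ and $P'$ are invertible, and $R(Y)=R(P)$ is holomorphic. So $\Lambda(Y)=0$ by (\ref{Lambda}). By continuity this remains true for
$$
X=\chi\,(F_{x_1},\ldots,F_{x_r}).
$$
Let the entries of $P$ be rational functions with poles off $\sigma(T)$. As the $x_i$ are generators, Proposition \ref{embed} and a second passage to the limit give
\begin{equation}\label{closed}
\Lambda\big(\chi\,(F_{y_1},\ldots,F_{y_{r+1}})\big)=0\qquad\text{for all }y_1,\ldots,y_{r+1}\in H^r.
\end{equation}

For $i\leq r$ let $y_i$ have $\xi$ in the $i$-th place and zeros elsewhere. Let $y_{r+1}=(u(w),0,\ldots,0)$ for some $w\notin\sigma(T)$. By (\ref{two}) the matrix $Y$ in (\ref{closed}) is continuous and has entries in $W^1$. On $\Delta'$ we have $Y'=I$, and the first coordinate of $R(Y)$ is
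$$
f(z)=\frac{E_g(z,w)}{\ol z-\ol w}.
$$
Choose $\omega=1$ on the compact set $Y(\ol{\Delta'})\subset U$. Since $\psi$ was arbitrary, (\ref{Lambda}) and (\ref{closed}) show that $\db f=0$ on $\Delta'$. On the other hand, (\ref{dE}) gives
$$
\db f=\frac{(g-1)f}{\ol z-\ol w},
$$
and $f$ has no zeros. Thus $g=1$ almost everywhere on $\Delta'$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

For $0<t\leq1$ let $T_t$ denote the pure hyponormal operator with rank-one self-commutator and principal function $t\chi_\D$. Its spectrum is the closed unit disk, and $\tr[T_t^\ast,T_t]=t$.

\subsection{Constant and continuous principal functions}

The operator $T_1$ is the unilateral shift, which is cyclic. Theorems \ref{cyclic} and \ref{noncyclic} cover all other values of $t$:
$$
m(T_t)=m_R(T_t)=\begin{cases}1,&0<t<1/2,\\ 2,&1/2\leq t<1,\\ 1,&t=1.\end{cases}
$$

A continuous function of compact support whose maximum exceeds $1/2$ lies strictly between $1/2$ and $1$ on some disk. Hence the same two theorems give the following.

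\begin{corollary}
Let $T$ be a pure hyponormal operator with rank-one self-commutator and continuous principal function $g$. Then $m(T)=m_R(T)=1$ if $\max g<1/2$, and $m(T)=m_R(T)=2$ if $\max g>1/2$.
\end{corollary}

The direct sum of $r$ copies of $T_{1/2}$ has a self-commutator of rank $r$, and Theorem \ref{noncyclic} applies to it. With Theorem \ref{main}, this determines the best constant.

\begin{corollary}
For every $r\geq1$, the largest value of $m(T)$, and also of $m_R(T)$, among pure hyponormal operators with self-commutator of rank $r$ is $r+1$.
\end{corollary}

\subsection{Trace class self-commutator}

In view of \cite{BS,Be} one might hope to replace the rank in Theorem \ref{main} by a bound on the principal function. Consider, however,
$$
T=\bigoplus_{j=1}^\infty T_{2^{-j}}.
$$
This is a pure hyponormal operator whose self-commutator has trace one. Principal functions add under direct sums, so that of $T$ is $\chi_\D$.

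Suppose that $x_1,\ldots,x_n$ are rational generators. Apply Proposition \ref{embed} to each of the first $n+1$ summands. We get a continuous linear map $y\mapsto F_y$ into $L^2_{\rm loc}(\D;\C^{n+1})$ which turns $q(T)$ into multiplication by $q$. For every $y$, passing to an almost everywhere convergent subsequence shows that
$$
F_y(z)\in{\rm span}\{F_{x_1}(z),\ldots,F_{x_n}(z)\}\quad\text{for almost all }z\in\D.
$$
But by (\ref{two}) all constant vectors of $\C^{n+1}$ occur among the $F_y$. This contradiction proves the next statement.

\begin{proposition}\label{trace}
There is a pure hyponormal operator with trace class self-commutator and principal function $\chi_\D$ which has infinite rational multiplicity.
\end{proposition}

\section{Remaining questions}

Theorems \ref{cyclic} and \ref{noncyclic} do not amount to a criterion of cyclicity for every measurable principal function. They leave undecided, for example, a continuous $g$ which attains its maximum $1/2$ on a nowhere dense set.

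In infinite rank, Theorem \ref{main} shows that a pure hyponormal operator has finite multiplicity exactly when the range of its self-commutator lies in a finitely generated invariant subspace. By Proposition \ref{trace} this condition cannot be expressed through the principal function alone. We do not know a description of it in terms of finer spectral invariants.

\end{document}
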